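\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}

\title[The Hodge number $h^{1,1}$ via an embedding in a sphere]{The Hodge number $h^{1,1}$ of irregular surfaces via an embedding in a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Causin, Mendes Lopes and Pirola: a surface of general type with irregularity $q=2^k+1$ and no irregular pencil of genus $\geq 2$ satisfies $h^{1,1}\geq 4q-3$. By the Hodge index theorem, the classes $i\alpha\wedge\bar\alpha$ of holomorphic $1$-forms embed $\bC\bP^{q-1}$ in a sphere of dimension $h^{1,1}-2$, and the inequality is read off from the normal bundle.
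\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ denotes a smooth projective surface over $\bC$, with Hodge numbers $h^{p,s}$, irregularity $q=h^{1,0}$, geometric genus $p_g=h^{2,0}$ and $\chi=1-q+p_g$. An irregular pencil of genus $b\geq 1$ is a morphism with connected fibres from $S$ onto a smooth curve of genus $b$.

Our purpose is to give a simpler proof of the following result of Causin, Mendes Lopes and Pirola \cite{CMP}:

\begin{theorem}\label{main}
Suppose that $S$ is of general type, that it has no irregular pencil of genus $\geq 2$, and that $q=2^k+1$ for an integer $k\geq 0$. Then $h^{1,1}\geq 4q-3$.
\end{theorem}

Several lower bounds preceded this one. Since $c_2=2\chi-2q+h^{1,1}$, the Bogomolov--Miyaoka--Yau inequality $c_2\geq 3\chi$ and the positivity of $\chi$ (see \cite[Chapter VII]{BHPV}) give, for every surface of general type,
\begin{equation}\label{bmy}
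h^{1,1}\geq 2q+\chi\geq 2q+1.
\end{equation}
In the absence of irregular pencils of genus $\geq 2$, more was known:
\begin{itemize}
\item[-] Lazarsfeld and Popa \cite{LP} showed that $h^{1,1}\geq 3q-2$, and that $h^{1,1}\geq 3q-1$ for odd $q$;
\item[-] Causin and Pirola \cite{CP} obtained $h^{1,1}\geq 9,\ 11,\ 17$ for $q=3,\ 4,\ 5$ respectively.
\end{itemize}

\medskip

The proof in \cite{CMP} regards the real kernel of the cup product $H^{1,0}\otimes H^{0,1}\to H^{1,1}$ as a space of hermitian matrices and restricts their signatures. It then bounds the dimension of this space by means of the singular variety of matrices of rank $\leq 2$. This takes the formula for the degree of that variety \cite{HT}, the parity of the degree \cite{FK}, and the classes modulo $2$ of two pieces of its real locus and of the cones over them. We replace these steps by one observation, valid whether or not $q-1$ is a power of $2$:

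\begin{proposition}\label{embedding}
If $q\geq 2$ and $S$ has no irregular pencil of genus $\geq 2$, then $\bC\bP^{q-1}$ embeds smoothly in the sphere of dimension $h^{1,1}-2$.
\end{proposition}

For $k\geq 1$ the theorem follows by computing the Stiefel--Whitney class of the normal bundle. The only arithmetic needed is that $(1+x)^{2^j}=1+x^{2^j}$ modulo $2$.

Some of the ideas come from earlier work. Positivity and the Castelnuovo--de Franchis theorem are the geometric input here as in \cite{CP} and \cite{CMP}. Bounding $h^{1,1}$ by the characteristic classes of a bundle on $\bC\bP^{q-1}$ is the method of \cite{LP}, where the bundle is complex of rank $h^{1,1}-2q$; our normal bundle is real of the same rank. Heinosaari, Mazzarella and Wolf \cite{HMW} used non-embedding theorems, in quantum tomography, to bound the number of hermitian forms needed to separate the points of $\bC\bP^{q-1}$. The computation in Lemma \ref{normal} is classical. What we have not found in the literature is Proposition \ref{embedding}, in which the Hodge index theorem supplies the sphere.

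\medskip

Section 2 constructs the map to the sphere, and Section 3 contains the proofs of Proposition \ref{embedding} and Theorem \ref{main}. Section 4, which is not needed for the theorem, gives a bound for arbitrary $q$ and recovers the result of \cite{CMP} on hermitian matrices.

\section{Holomorphic forms and the Hodge index theorem}\label{forms}

Put $V=H^0(S,\Omega^1_S)$ and let $\bP(V)\cong\bC\bP^{q-1}$ be the space of its complex lines $\langle\alpha\rangle$. Fix a K\"ahler class $\omega$, scaled so that $\omega\cdot\omega=1$, and let $P$ be its orthogonal complement in $H^{1,1}(S)_\bR$ for the intersection form. Thus $\dim_\bR P=h^{1,1}-1$. We use two classical theorems, both in \cite[Chapter IV]{BHPV}:
\begin{itemize}
\item[-] (Hodge index) the intersection form is negative definite on $P$;
\item[-] (Castelnuovo--de Franchis) if $\alpha,\beta\in V$ are linearly independent and $\alpha\wedge\beta=0$, then $S$ has an irregular pencil of genus $\geq 2$.
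\end{itemize}

Every $\alpha\in V$ is closed, so the real form $i\alpha\wedge\bar\alpha$ has a class $c(\alpha)\in H^{1,1}(S)_\bR$. The formulas
\[
\|\alpha\|^2=c(\alpha)\cdot\omega,\qquad \|\eta\|^2=\int_S\eta\wedge\bar\eta,\qquad \|u\|^2=-u\cdot u
\]
define the usual hermitian norms on $V$ and on $H^0(S,\Omega^2_S)$ and, by the index theorem, a euclidean norm on $P$.

\begin{definition}
Let $f\colon\bP(V)\to P$ be the smooth map
\[
f\langle\alpha\rangle=\frac{c(\alpha)}{\|\alpha\|^2}-\omega .
\]
\end{definition}

The right-hand side is orthogonal to $\omega$, and it depends only on $\langle\alpha\rangle$ because $c(\lambda\alpha)=|\lambda|^2c(\alpha)$.

\begin{lemma}\label{distance}
For unit vectors $\alpha,\beta\in V$,
\[
\|f\langle\alpha\rangle\|=1\qquad\text{and}\qquad \|f\langle\alpha\rangle-f\langle\beta\rangle\|=\sqrt2\,\|\alpha\wedge\beta\|.
\]
\end{lemma}

\begin{proof}
We have $(i\alpha\wedge\bar\alpha)\wedge(i\beta\wedge\bar\beta)=(\alpha\wedge\beta)\wedge\overline{(\alpha\wedge\beta)}$ and $c(\alpha)\cdot\omega=c(\beta)\cdot\omega=\omega\cdot\omega=1$. Hence
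\[
f\langle\alpha\rangle\cdot f\langle\beta\rangle=(c(\alpha)-\omega)\cdot(c(\beta)-\omega)=\|\alpha\wedge\beta\|^2-1 .
\]
Taking $\beta=\alpha$ gives the first equality. Then
\[
\|f\langle\alpha\rangle-f\langle\beta\rangle\|^2=2+2\,f\langle\alpha\rangle\cdot f\langle\beta\rangle=2\,\|\alpha\wedge\beta\|^2. \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{embedding} and Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{embedding}]
By Lemma \ref{distance}, $f$ takes values in the unit sphere of $P$, which has dimension $h^{1,1}-2$. By the Castelnuovo--de Franchis theorem, $\alpha\wedge\beta\neq0$ whenever $\alpha$ and $\beta$ are independent, so the same lemma shows that $f$ is injective.

Up to a real factor, every non-zero tangent vector of $\bP(V)$ is the velocity at $t=0$ of a curve $\langle\alpha_t\rangle$, where $\alpha_t=(\cos t)\alpha+(\sin t)\beta$ and $\alpha,\beta$ are orthonormal for the hermitian product. Lemma \ref{distance} gives
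\[
\|f\langle\alpha_t\rangle-f\langle\alpha\rangle\|=\sqrt2\,|\sin t|\,\|\alpha\wedge\beta\|,
\]
so the derivative of $f\langle\alpha_t\rangle$ at $t=0$ has norm $\sqrt2\,\|\alpha\wedge\beta\|\neq0$. Thus $f$ is an injective immersion of a compact manifold, and hence an embedding.
\end{proof}

It remains to see how large the sphere must be. We use the basic properties of Stiefel--Whitney classes, for which see \cite[\S\S4, 11, 14]{MS}.

\begin{lemma}\label{normal}
Let $n=2^k$ with $k\geq1$. If $\bC\bP^n$ embeds smoothly in the sphere $\bS^m$, then $m\geq 4n-1$.
\end{lemma}

\begin{proof}
Let $T$ be the tangent bundle of $\bC\bP^n$ and $N$ its normal bundle, of real rank $r=m-2n$. Recall that $H^*(\bC\bP^n,\bZ_2)=\bZ_2[x]/(x^{n+1})$ with $\deg x=2$, and that $w(T)=(1+x)^{n+1}$, the reduction of the total Chern class. Since $T\oplus N\oplus\bR$ is trivial, $w(T)w(N)=1$. As $n$ is a power of $2$, we have $(1+x)^{2n}=1+x^{2n}=1$, and therefore
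\[
w(N)=(1+x)^{n-1}.
\]
In particular $w_{2n-2}(N)=x^{n-1}\neq0$, so $r\geq 2n-2>0$.

On the other hand, the top class $w_r(N)$ is the restriction of the Thom class of $N$ to the zero section. If we view $N$ as a tubular neighbourhood, the Thom class extends by zero to an element of $H^r(\bS^m,\bZ_2)$, and this group vanishes because $0<r<m$. So $w_r(N)=0$, which excludes $r=2n-2$. Hence $m=2n+r\geq 4n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k\geq1$, Proposition \ref{embedding} and Lemma \ref{normal} with $n=q-1$ give $h^{1,1}-2\geq 4(q-1)-1$, that is, $h^{1,1}\geq 4q-3$. If $k=0$, then $q=2$ and the assertion $h^{1,1}\geq5$ is \eqref{bmy}.
\end{proof}

\begin{remark}
The assumption that $S$ is of general type, and inequality \eqref{bmy}, were used only for $q=2$. In that case the assumption cannot be dropped, since an abelian surface has $h^{1,1}=4$. The matrix argument of \cite{CMP} also leaves $q=2$ aside.
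\end{remark}

\section{Applications}

Through Proposition \ref{embedding}, any non-embedding theorem for complex projective spaces bounds $h^{1,1}$. Let $s(n)$ be the number of ones in the binary expansion of $n$. Atiyah and Hirzebruch \cite{AH} proved that $\bC\bP^n$ has no smooth embedding in $\bR^{4n-2s(n)}$.

\begin{proposition}\label{allq}
If $q\geq3$ and $S$ has no irregular pencil of genus $\geq2$, then
\[
h^{1,1}\geq 4q-1-2s(q-1)\geq 4q-1-2\log_2q .
\]
\end{proposition}

\begin{proof}
For $q\geq3$ the manifold $\bC\bP^{q-1}$ is not a sphere, so the embedding of Proposition \ref{embedding} misses a point. Stereographic projection from that point embeds $\bC\bP^{q-1}$ in $\bR^{h^{1,1}-2}$. Hence $h^{1,1}-2>4(q-1)-2s(q-1)$. The second inequality holds because $n\geq 2^{s(n)}-1$ for every $n$.
\end{proof}

\begin{remark}
For $q=4$ this is the bound $h^{1,1}\geq11$ of \cite{CP}. For $q=2^k+1+\epsilon$ with $0<\epsilon<2^k$ it reads $h^{1,1}\geq4q-3-2s(\epsilon)$, which improves the bound $4q-3-4\epsilon$ of \cite[Section 4]{CMP}.
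\end{remark}

The linear algebra statement on which the original proof rests, \cite[Proposition 1.2]{CMP}, also follows from Lemma \ref{normal}.

\begin{proposition}
Let $q=2^k+1$ with $k\geq1$, and let $L$ be a real subspace of codimension $d$ in the space $\cH$ of hermitian $q\times q$ matrices. Suppose that each non-zero element of $L$ has two or more eigenvalues of each sign. Then $d\geq4q-3$.
\end{proposition}

\begin{proof}
The identity matrix $I$ is not in $L$, so $W=\cH/(L+\bR I)$ has dimension $d-1$. Let $X\in\cH$ have at most one eigenvalue of each sign, counted with multiplicity. We claim that if $X$ maps to $0$ in $W$, then $X=0$. Indeed, suppose $X+\lambda I\in L$. This matrix has at most one negative eigenvalue if $\lambda\geq0$, and at most one positive eigenvalue if $\lambda\leq0$, so it is zero. Since $X$ has rank $\leq2<q$, it follows that $X=0$.

For $a,b\in\bC^q$, the claim applies to $aa^*-bb^*$. So sending $\langle a\rangle$ to the ray through the image of $aa^*$ defines a smooth injective map from $\bC\bP^{q-1}$ to the sphere $\bS^{d-2}$ of rays in $W$. Suppose its differential kills the tangent vector given by some $b\perp a$. Then, for some $t\in\bR$, the matrix $X=ab^*+ba^*-2t\,aa^*$ maps to $0$ in $W$. With $v=b-ta$ we have
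\[
2X=(a+v)(a+v)^*-(a-v)(a-v)^*,
\]
so $X=0$ by the claim. As $Xb=(b^*b)\,a$, we get $b=0$. The map is therefore an embedding, and Lemma \ref{normal} gives $d-2\geq4(q-1)-1$.
\end{proof}

\end{document}
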